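\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{citethm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{problem}[equation]{Problem}

\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\AF}{AF}
\newcommand{\LSF}{\widetilde{\SF}}
\newcommand{\wt}{\widetilde}
\newcommand{\Quad}{\mathcal Q}
\newcommand{\Teich}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

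\begin{document}
\title{Sharp bounds for conformal embeddings under covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kahn, Pilgrim and Thurston showed that if an embedding of Riemann surfaces
shrinks extremal lengths by a factor $\lambda<1$, then its finite covers all
shrink them by a common factor $\wt\lambda<1$. We prove that
$1-\wt\lambda\ge(1-\theta)(1-\lambda)$, where $\theta<1$ is an explicit
invariant of the domain. The constant is optimal for every value of $\theta$.
There is a companion bound that depends only on the target. For incompressible
embeddings $\wt\lambda\ge\theta$, and the best $\wt\lambda$ agrees, up to
universal bounds, with an infimum of area ratios over conformal embeddings.
We also disprove the conjecture that strict embeddings have conformally loose
covers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\colon R\hookrightarrow S$ be a topological embedding of Riemann surfaces
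of finite topological type. We assume throughout that no component of $R$ is
mapped into a disk or a once-punctured disk. Kahn, Pilgrim and Thurston
\cite{KPT} measure the room that $f$ leaves in $S$ by ratios of extremal
lengths. Our aim is to determine how much of this room can be lost in a finite
cover.

\begin{definition}
The \emph{stretch factor} and the \emph{lifted stretch factor} of $f$ are
\[
 \SF[f]=\sup_C\frac{\EL_S[f(C)]}{\EL_R[C]},\qquad
 \LSF[f]=\sup_{\wt f}\SF[\wt f].
\]
Here $C$ runs over the non-trivial simple closed multi-curves on $R$, and
$\wt f\colon\wt R\hookrightarrow\wt S$ over the pull-backs of $f$ to finite
covers of $S$. The \emph{area factor} is
\[
 \AF[f]=\inf_g\ \sup_{\wt S,\,q}\
 \frac{\int_{\wt g(\wt R)}|q|}{\int_{\wt S}|q|},
\]
where $g$ runs over the conformal embeddings homotopic to $f$, and $q$ over the
non-zero integrable holomorphic quadratic differentials on the interiors of the
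finite covers $\wt S$.
\end{definition}

The main results of \cite{KPT} say that $f$ is homotopic to a conformal
embedding exactly when $\SF[f]\le1$, that this embedding can be chosen to omit
an open set in each component of $S$ exactly when $\SF[f]<1$, and that in the
latter case $\LSF[f]\le\AF[f]<1$. The gap below $1$ is not expressed there in
terms of $\SF[f]$. We do this using one conformal invariant.

\begin{definition}\label{def:theta}
Let $M$ be a connected Riemann surface with non-empty boundary, and let
$g_M(z,p)\sim-\log|z-p|$ be its Green's function. Let $\Quad^+(M)$ be the
finite-dimensional cone of integrable holomorphic quadratic differentials that
are non-negative along $\partial M$. For non-zero $q\in\Quad^+(M)$ put
\[
 G_q=\sum_{p\notin\partial M}m_q(p)\,g_M(\cdot,p),
\]
where $m_q(p)\ge0$ is the order of $q$ at $p$, increased by one if $p$ is a
puncture. Define
\[
 \theta(M)=\max_{q}\frac{\int_M|q|\sinh G_q}{\int_M|q|\cosh G_q}<1,
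 \qquad \kappa(M)=\frac{1-\theta(M)}{1+\theta(M)}.
\]
If $M$ has no boundary we set $\theta(M)=1$. If $M$ is disconnected,
$\theta(M)$ is the maximum over its components.
\end{definition}

\begin{theorem}\label{thm:upper}
Suppose that $\SF[f]<1$. Then $\theta(R)<1$, and
\begin{align}
 1-\LSF[f]&\ge\bigl(1-\theta(R)\bigr)\bigl(1-\SF[f]\bigr),&
 1-\AF[f]&\ge\kappa(R)\bigl(1-\SF[f]\bigr).\label{eq:domain}
\end{align}
In terms of the target,
\begin{equation}\label{eq:target}
\begin{aligned}
 \LSF[f]^{-1}-1&\ge\bigl(1-\theta(S)\bigr)\bigl(\SF[f]^{-1}-1\bigr),\\
 \AF[f]^{-1}-1&\ge\kappa(S)\bigl(\SF[f]^{-1}-1\bigr).
\end{aligned}
\end{equation}
\end{theorem}

Since $\SF\le\LSF\le\AF$, the three gaps below $1$ are comparable, with a
constant that depends only on $R$. If every component of $S$ has boundary, then
by \eqref{eq:target} both the gaps and the factors themselves are comparable,
with a constant that depends only on $S$, however complicated $R$ and $f$ may
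be.

The invariant $\theta$ also gives lower bounds. Call $f$ \emph{incompressible}
if it is injective on the fundamental group of each component, both before and
after the punctures are filled in. Every homeomorphism is incompressible.

\begin{theorem}\label{thm:lower}
Suppose that every component of $R$ has boundary.
\begin{enumerate}
\item If $f$ is incompressible, then $\LSF[f]\ge\theta(R)$. If moreover there
are no punctures, then $\AF[f]\ge1-\kappa(R)$.
\item For each $R$, these bounds are the infima as $S$ ranges over the
Teichm\"uller space $\Teich(R)$.
\item If $R$ is a pair of pants, neither constant in \eqref{eq:domain} can be
increased. Every number in $(0,1)$ is $\theta(R)$ for some pair of pants.
\end{enumerate}
\end{theorem}

So an incompressible embedding with $\SF[f]<1$ satisfies
\[
 \max\bigl(\SF[f],\theta(R)\bigr)\ \le\ \LSF[f]\ \le\
 \SF[f]+\theta(R)-\SF[f]\,\theta(R).
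\]
In particular, in any family of such embeddings, $\LSF$ stays away from $1$ if
and only if $\SF$ and $\theta$ both do.

Problem~7.1 of \cite{KPT} asks for a description of $\LSF$ as an infimum. For
incompressible embeddings the area factor gives one, up to bounds that do not
depend on the surfaces.

\begin{theorem}\label{thm:inf}
If $f$ is incompressible and $y=\LSF[f]<1$, then
\[
 y\le\AF[f]\le1-\frac{(1-y)^2}{1+y}\le3y .
\]
The factor $3$ cannot be replaced by a number less than $2$.
\end{theorem}

We do not obtain an exact formula for $\LSF$; see Section~\ref{sec:future}.

A different route to upper bounds is proposed in \cite[Section~7]{KPT}. The
class $[f]$ is \emph{conformally loose} if each point of $S$ lies outside the
closure of the image of some conformal embedding in $[f]$. It is conjectured
there that, if $S$ has no punctures and $\SF[f]<1$, some finite cover of $f$ is
conformally loose. This is false.

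\begin{theorem}\label{thm:loose}
Let $S$ be a closed surface of genus at least $2$, and let $R$ be the complement
of a sufficiently small hyperbolic disk about a given point. Then no finite
cover of $R\hookrightarrow S$ is conformally loose.
\end{theorem}

\subsection{History}
The embedding criterion of \cite{KPT}, on which we rely, rests on work of Ioffe
\cite{Iof}. Examples in \cite[Section~6]{KPT} indicate that $\LSF$ cannot be
kept away from $1$ in terms of $\SF$ alone. The closest quantitative precedent
is for embeddings in closed tori, where Shiba \cite{Shi87,Shi93} described the
possible targets and related the omitted area to the span of the domain.

Several ingredients are borrowed. Lemma~\ref{lem:dom} is a flat analogue, for
surfaces with boundary, of the comparison of harmonic maps with a given Hopf
differential used by Deroin and Tholozan \cite{DT}. Factorizations with unitary
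monodromy are classical on multiply connected domains; see Widom \cite{Wid}.
Proposition~\ref{prop:minsky} sharpens an inequality of Minsky
\cite[Lemma~5.1]{Min}, and the relation it uses between closed forms and
extremal length goes back to Accola \cite{Acc}. The identity
$1-\kappa=2\theta/(1+\theta)$ between the two bounds in
Theorem~\ref{thm:lower} has the form of the Hashin--Shtrikman bound for a
perforated planar conductor \cite{HS}.

\subsection{Organization}
Section~\ref{sec:setting} fixes conventions. Section~\ref{sec:dom} controls the
quadratic differentials on all covers by those on the base.
Section~\ref{sec:minsky} interprets $\theta$ through intersection numbers.
Section~\ref{sec:grow} moves the boundary of a surface at an optimal speed and
proves Theorem~\ref{thm:upper}. Theorems~\ref{thm:lower} and~\ref{thm:inf} are
proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:loose} in
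Section~\ref{sec:loose}. Section~\ref{sec:future} lists what remains open.

\section{Setting}\label{sec:setting}

We follow the conventions of \cite{KPT}. A surface $M$ is compact, possibly
disconnected, with finitely many interior punctures, and $M^\circ$ is the
complement of the boundary and the punctures. A cover is a cover of the compact
surface. It is thus unramified at the punctures, and its punctures are their
preimages. We discard components that carry no non-trivial curve. A connected
surface with boundary that does carry one is called \emph{bordered}. We view a
bordered surface inside its double, so that its boundary is analytic and
elements of $\Quad^+(M)$ extend across it. For two points $M,M'$ of a reduced
Teichm\"uller space, $M\to M'$ denotes the homotopy class given by the markings.

\begin{citethm}[{\cite[Theorems 1 and 2, Proposition 1.2]{KPT}}]\label{thm:kpt}
If $\SF[f]\le1$, then $f$ is homotopic to a conformal embedding. If $\SF[f]<1$,
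its image can be chosen to omit an open subset of each component of $S$. If
$\SF[f]\ge1$, then $f$ is homotopic to an $\SF[f]$-quasiconformal embedding.
\end{citethm}

A weighted simple closed multi-curve $C$ on $M$ has a Jenkins--Strebel
differential $q_C\in\Quad^+(M)$, whose cylinders have the weights as heights,
and $\EL_M[C]=\int|q_C|$; see \cite[Theorem~21.1]{Str} and
\cite[Section~3.2]{KPT}. It follows that taking the full preimage in a finite
cover of $M^\circ$ multiplies extremal length by the degree. The same is true of
the geometric intersection number $i(C,C')$. If $M$ is bordered and $C$ is
parallel to all of $\partial M$, then $q_C$ is \emph{strictly positive}, meaning
that it has no zero on $\partial M$. Strictly positive differentials are
therefore dense in $\Quad^+(M)$.

It is immediate from the definitions that $\SF$, $\LSF$ and $\AF$ are
submultiplicative under composition. Since extremal length is
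quasi-invariant, $\SF$ and $\LSF$ are continuous in both conformal structures.
If $f$ is a conformal embedding, then
\[
 \SF[f]\le\LSF[f]\le\AF[f]\le1 .
\]
For the middle inequality, argue as in \cite{KPT}: if $\wt g$ is a cover of a
conformal embedding and $q=q_{\wt g(C)}$, the pull-back of $|q|$ shows that
$\EL_{\wt R}[C]\ge(\int_{\wt S}|q|)^2/\int_{\wt g(\wt R)}|q|$.

\section{Quadratic differentials on covers}\label{sec:dom}

In this section and the next, $M$ is bordered, $\theta=\theta(M)$ and
$\kappa=\kappa(M)$. We write $P[h]$ for the harmonic extension of a function $h$
on $\partial M$.

\subsection{A maximum principle}
Line bundles on open Riemann surfaces are trivial, so there is a meromorphic
quadratic differential $q_*$ on a neighborhood of $M$ with simple poles at the
punctures and no other zeros or poles. For non-zero $q\in\Quad^+(M)$ the
function $q/q_*$ is holomorphic, and the Poisson--Jensen formula gives
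\begin{equation}\label{eq:H}
 H_q\coloneqq|q|e^{G_q}=|q_*|\exp P\bigl[\log|q/q_*|\bigr].
\end{equation}
Put $L_q=|q|e^{-G_q}=|q|^2/H_q$ and
\[
 \cH(q)=\int_MH_q,\qquad\cL(q)=\int_ML_q,\qquad
 \cN(q)=\frac{\cH(q)+\cL(q)}2=\int_M|q|\cosh G_q .
\]
These functions are positive and homogeneous of degree one. They are continuous
by dominated convergence, because zeros move continuously, $g_M$ vanishes at the
boundary, and $L_q\le H_q\le|q_*|\max|q/q_*|$. So the maximum in
Definition~\ref{def:theta} exists and is less than $1$, and
\begin{equation}\label{eq:min}
 1-\theta=\min\cL/\cN,\qquad\kappa=\min\cL/\cH,
\end{equation}
with the same minimizers.

\begin{definition}
A \emph{positive pair} $(\sigma,q)$ consists of a non-zero area density $\sigma$
and a differential $q\in\Quad^+(M)$ that can be written near each point of $M$
as finite sums
\[
 \sigma=\sum\nolimits_j|q_j|,\qquad q=\sum\nolimits_jq_j,
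\]
where each $q_j/q_*$ is holomorphic and each $q_j$ is non-negative along
$\partial M$. Its \emph{Jacobian} is the density $J=\sqrt{\sigma^2-|q|^2}$.
\end{definition}

A non-zero element of $\Quad^+(\wt M)$ on a finite cover gives a positive pair by
summing over the sheets. A sum of positive pairs is a positive pair.

\begin{lemma}\label{lem:dom}
Every positive pair has $q\ne0$ and satisfies
\[
 \int\sigma\le\cN(q),\qquad\int(\sigma-J)\ge\cL(q),\qquad
 \int J\le\theta\int\sigma .
\]
\end{lemma}

\begin{proof}
For $a\in\CC^d$ with $d\ge2$, we have the formula for the Lie norm,
\begin{equation}\label{eq:lie}
 |a|^2+\sqrt{|a|^4-|a\cdot a|^2}=\max_{e,e'}\,|a\cdot(e+ie')|^2 ,
\end{equation}
where the dot product is bilinear and $e,e'\in\RR^d$ are orthonormal. To check
it, multiply $a$ by a unit scalar so that $a=x+iy$ with $x\perp y$. Both sides
are then $(|x|+|y|)^2$.

Apply \eqref{eq:lie} locally to $a_j=\sqrt{q_j/q_*}$, adding a zero coordinate
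if necessary. The logarithm of a norm of a holomorphic vector function is
subharmonic. Hence
\[
 u=\log\frac{\sigma+J}{|q_*|}
\]
is subharmonic away from isolated points. It is continuous with values in
$[-\infty,\infty)$, so it is subharmonic at these points too. On $\partial M$
the $q_j$ have a common argument, so $u=\log|q/q_*|$ there. By the maximum
principle $q\ne0$, and by \eqref{eq:H} we get $\sigma+J\le H_q$.

Write $\sigma=|q|\cosh G$ and $J=|q|\sinh G$ with $G\ge0$. We have shown that
$G\le G_q$, which gives the first two inequalities. The third follows from these
and $\cL\ge(1-\theta)\cN$.
\end{proof}

Equality can occur in the first two. Let $q$ be strictly positive, let
$h=P[\log|q/q_*|]$, and let $h^*$ be its multi-valued harmonic conjugate. Since
its boundary values are analytic, $h$ extends harmonically across $\partial M$.
Define multi-valued holomorphic $1$-forms on $M^\circ$ by
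\begin{equation}\label{eq:factor}
 \alpha^2=e^{h+ih^*}q_*,\qquad\alpha\beta=q .
\end{equation}
Then $|\alpha|^2=H_q$ and $|\beta|^2=L_q$. The monodromies of $\alpha$ and
$\beta$ are conjugate unitary characters $\chi$ and $\bar\chi$ of
$\pi_1(M^\circ)$, and $\chi^2$ is trivial around the punctures. On vectors
tangent to $\partial M$ we have $\alpha\beta=q=|\alpha|^2$, so
$\beta=\bar\alpha$ there.

\begin{lemma}\label{lem:convex}
On $\Quad^+(M)$, the function $\cN$ is concave and $\cL$ is convex.
\end{lemma}

\begin{proof}
For strictly positive $q$, the local differentials $(\alpha+\beta)^2/4$ and
$-(\alpha-\beta)^2/4$ are non-negative along $\partial M$. Their sum is $q$, and
the sum of their moduli is $(H_q+L_q)/2$. So $((H_q+L_q)/2,q)$ is a positive
pair. Lemma~\ref{lem:dom}, applied to a sum of two such pairs, gives
$\cN(q)+\cN(q')\le\cN(q+q')$. This extends to the whole cone by continuity.

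On $\partial M$ the function $|q/q_*|$ is additive in $q\in\Quad^+(M)$.
Geometric means are concave, so by \eqref{eq:H} the value of $H_q$ at each point
is concave in $q$. Since $|w|^2/H$ is convex in $(w,H)$ and decreasing in $H$,
the value of $L_q$ is convex in $q$.
\end{proof}

\subsection{The extremal differential}
Fix a minimizer $q_0$ in \eqref{eq:min}, and write $H_0=H_{q_0}$. Let $\nu$ be
the balayage of $H_0$, that is, the measure on $\partial M$ with
$\int_{\partial M}h\,d\nu=\int_MP[h]H_0$ for all continuous $h$.

\begin{proposition}\label{prop:ell}
The differential $q_0$ is strictly positive, and $\nu$ has a smooth positive
density. The linear functional
\[
 \ell(q)=\frac1{1+\theta}\int_{\partial M}\frac q{q_0}\,d\nu
\]
satisfies, for every positive pair $(\sigma,q)$,
\begin{equation}\label{eq:sandwich}
 \int\sigma\ \le\ \ell(q)\ \le\ \frac1{1-\theta}\int(\sigma-J).
\end{equation}
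\end{proposition}

\begin{proof}
Suppose that $q_0$ has a zero on $\partial M$, and let $q'$ be strictly
positive. By \eqref{eq:H},
\[
 H_{q_0+sq'}=H_0\exp P\bigl[\log(1+sq'/q_0)\bigr].
\]
The function $q'/q_0$ is not integrable on $\partial M$. By monotone
convergence, $(\cH(q_0+sq')-\cH(q_0))/s\to\infty$ as $s\downarrow0$. But
$\cL(q_0+sq')\le\cL(q_0)+s\cL(q')$ by Lemma~\ref{lem:convex}. This contradicts
the minimality of $\cL/\cH$ at $q_0$.

So $q_0$ is strictly positive, and $H_0$ is smooth near $\partial M$. The
density of $\nu$ is a multiple of the normal derivative of the Green potential
of $H_0$. It is smooth, and it is positive by Hopf's lemma.

Now $q_0$ is an interior point of the cone, where $\cH$ and $\cL$ are
differentiable. By \eqref{eq:H}, $d\cH=(1+\theta)\ell$ at $q_0$. Minimality
gives $d\cL=\kappa\,d\cH=(1-\theta)\ell$, and so $d\cN=\ell$. A homogeneous
concave function lies below its differential, and a homogeneous convex one lies
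above it. Thus $\cN\le\ell\le\cL/(1-\theta)$, and \eqref{eq:sandwich} follows
from Lemma~\ref{lem:dom}.
\end{proof}

\section{Intersection numbers}\label{sec:minsky}

We show that $\theta$ is the best constant in Minsky's inequality over the
covers of $M$.

\begin{proposition}\label{prop:minsky}
We have
\[
 \theta(M)=\sup\frac{2\,i(C,C')}{\EL_{\wt M}[C]+\EL_{\wt M}[C']},
\]
where the supremum is over finite covers $\wt M$ and non-trivial weighted simple
closed multi-curves $C,C'$ on $\wt M$. In particular $\theta$ is continuous on
$\Teich(M)$.
\end{proposition}

We first construct closed forms that are as close to holomorphic as $\kappa$
allows. For a complex $1$-form let $\|\omega\|^2=\int\omega\wedge*\bar\omega$,
so that $i\int\omega\wedge\bar\omega=\|\omega^{1,0}\|^2-\|\omega^{0,1}\|^2$.

\begin{lemma}\label{lem:form}
For each $\eps>0$ there are a connected finite cover $M'$ of $M$ and a smooth
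closed compactly supported $1$-form $\omega$ on $M'^\circ$, with coefficients in
a flat line bundle with holonomy in $\{\pm1\}$, such that
\[
 \|\omega^{0,1}\|^2<(\kappa+\eps)\|\omega^{1,0}\|^2 .
\]
If $M$ has no punctures, the bundle can be taken to be trivial.
\end{lemma}

\begin{proof}
Factor $q_0$ as in \eqref{eq:factor}. The form $\omega=\alpha-\bar\beta$ is
closed, has coefficients in the flat bundle given by $\chi$, and satisfies
$\|\omega^{0,1}\|^2=\kappa\|\omega^{1,0}\|^2$. It vanishes on vectors tangent to
$\partial M$, so near $\partial M$ it has a primitive that vanishes on
$\partial M$. Near a puncture it has a primitive of size $O(|z|^{1/2})$. Cutting
off these primitives makes $\omega$ compactly supported, with an arbitrarily
small change in $L^2$.

Next we arrange that $\chi$ has finite order. If it does not, choose closed real
forms $\tau_n$ on $M$, tending smoothly to zero, so that the flat connections
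$d_n=d+i\tau_n$ have holonomies $\chi_n$ of finite order. Then $d_n\omega\to0$.
By a partition of unity and the Poincar\'e lemma, $d_n\omega=c_nb+d_n\gamma_n$,
where $b$ is a fixed bump $2$-form, $c_n\to0$ and $\gamma_n\to0$. Sliding $b$
around a loop $c$ with $\chi(c)\ne1$ shows that $b=d_n\gamma_n'$ with
$\gamma'_n$ bounded, since $1-\chi_n(c)$ stays away from zero. All these forms
are supported in a fixed compact set. So $\omega-\gamma_n-c_n\gamma_n'$ is
$d_n$-closed and tends to $\omega$.

Finally, pass to the cover defined by the kernel of $\chi^2$, or by the kernel
of $\chi$ if there are no punctures.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minsky}]
Counting the crossings of the closed leaves of $q_C$ and $q_{C'}$ gives
\[
 2\,i(C,C')\le2\int_{\wt M}\bigl|\Im\sqrt{q_C}\wedge\Im\sqrt{q_{C'}}\bigr|
 =\int_{\wt M}\sqrt{(|q_C|+|q_{C'}|)^2-|q_C+q_{C'}|^2}.
\]
Let $(\sigma,q)$ be the sum of the positive pairs given by $q_C$ and $q_{C'}$.
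The function $\sqrt{s^2-|w|^2}$ is superadditive on the cone $s\ge|w|$, so
summing over the sheets yields
\begin{equation}\label{eq:iJ}
 2\,i(C,C')\le\int_MJ,\qquad\EL[C]+\EL[C']=\int_M\sigma .
\end{equation}
By Lemma~\ref{lem:dom}, the supremum is at most $\theta$.

Conversely, take $M'$ and $\omega$ from Lemma~\ref{lem:form}. On a double cover
$M''$ of $M'^\circ$, possibly disconnected, $\omega=\xi+i\xi'$ is an ordinary
form and is odd under the deck involution. We have
\begin{equation}\label{eq:xi}
 \frac{2\int\xi\wedge\xi'}{\|\xi\|^2+\|\xi'\|^2}
 >\frac{1-\kappa-\eps}{1+\kappa+\eps}.
\end{equation}
After a small perturbation through odd closed forms, $\xi$ and $\xi'$ have
rational classes in $H^1_c(M'';\RR)$. Then $n\xi=d\varphi$ for some positive
integer $n$ and an odd map $\varphi\colon M''\to\RR/\ZZ$ that vanishes off a
compact set. The regular level sets of $\varphi$ are disjoint, so their
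non-trivial components lie in finitely many isotopy classes. Hence
\[
 C=\frac1n\int_0^1[\varphi^{-1}(s)]\,ds
\]
is a weighted simple closed multi-curve. By the coarea formula and the
Cauchy--Schwarz inequality, its length in a conformal metric of unit area is at
most $\|\xi\|$. So $\EL[C]\le\|\xi\|^2$. Define $C'$ from $\xi'$ in the same way.
Geometric intersection bounds algebraic intersection, so
$i(C,C')\ge\int\xi\wedge\xi'$.

Since the maps are odd, $C$ and $C'$ are the preimages of weighted simple
multi-curves on $M'$, which give the same ratio. The right side of \eqref{eq:xi}
tends to $\theta$ as $\eps\to0$. Continuity of $\theta$ follows from the
quasi-invariance of extremal length.
\end{proof}

The first display in this proof also gives $2\,i(C,C')\le\EL[C]+\EL[C']$ on
surfaces without boundary, in agreement with the convention $\theta=1$.

\section{Growing and shrinking a surface}\label{sec:grow}

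The functional $\ell$ tells us how to move the boundary.

\begin{lemma}\label{lem:step}
Let $M$ be bordered and $\theta=\theta(M)$. There is an increasing family of
surfaces $M_t\in\Teich(M)$, defined for small $|t|$, with $M_0=M$ and
\[
 \theta(M_t)\le\theta\cdot\bigl(1+t+O(t^2)\bigr).
\]
Moreover, if $t>0$ and $(A,B)$ is either $(M_0,M_t)$ or $(M_{-t},M_0)$, then
\begin{gather*}
 \LSF[A\to B]\le1-t+o(t),\qquad\AF[A\to B]\le1-\frac t{1+\theta}+o(t),\\
 \SF[B\to A]\le1+\frac t{1-\theta}+o(t).
\end{gather*}
\end{lemma}

\begin{proof}
In a coordinate $z=x+iy$ in which $M=\{y\ge0\}$, define an outward normal speed
$V$ on the boundary by $(1+\theta)|q_0(x)|V(x)\,dx=d\nu$. The resulting normal
vector field does not depend on the coordinate. Extend it to a smooth vector
field $X$ on the double that vanishes near the punctures. Let $\Phi_t$ be its
flow, and put $M_t=\Phi_t(M)$.

\emph{Extremal length.}
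Let $C$ be a weighted simple closed multi-curve on a finite cover $\wt M$. Let
$(\sigma,q)$ be the positive pair given by $q_C$, and let
$E=\int\sigma=\EL_{\wt M}[C]$. In conformal coordinates, let $\tau$ be the unit
horizontal direction of $q_C$, and put $D_t(v)=|d\Phi_t(v)|^2/\det d\Phi_t$. The
length--area method gives
\begin{equation}\label{eq:LA}
 \frac{E^2}{\int D_t(i\tau)|q_C|}\le\EL_{\wt M_t}[C]\le\int D_t(\tau)|q_C| .
\end{equation}
For the upper bound, integrate the lengths of the images of the closed leaves
and apply Cauchy--Schwarz. For the lower bound, use the conformal metric given
by the pointwise norm of $(\Phi_t)_*\Re\sqrt{q_C}$. Its area is the denominator.
It gives $C$ length at least $E$, because a closed leaf minimizes
$\int|\Re\sqrt{q_C}|$ in its homotopy class.

For unit $v$ we have $D_t(v)=1+2t\Re(X_{\bar z}\bar v^2)+O(t^2)$. Also
$|q_C|\bar\tau^2=q_C$. Summing over the sheets and using Stokes' theorem, with
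$X=-iV$ on the boundary, we get
\[
 2\Re\int_{\wt M}q_CX_{\bar z}\,dx\,dy=2\Re\int_M(qX)_{\bar z}\,dx\,dy
 =-\int_{\partial M}qV\,dx=-\ell(q).
\]
By \eqref{eq:sandwich}, $E\le\ell(q)\le E/(1-\theta)$. So \eqref{eq:LA} becomes
\begin{equation}\label{eq:var}
 \EL_{\wt M_t}[C]=E-t\,\ell(q)+O(t^2)E,
\end{equation}
with a constant independent of $\wt M$ and $C$. The bounds on $\LSF$ and $\SF$
follow.

\emph{The invariant $\theta$.}
Let $C,C'$ be as in Proposition~\ref{prop:minsky}, let $E_t$ be the sum of their
extremal lengths on $\wt M_t$, and let $r=2\,i(C,C')/E_0\le\theta$. For $t>0$,
equations \eqref{eq:var}, \eqref{eq:sandwich} and \eqref{eq:iJ} give
\[
 \frac{2\,i(C,C')}{E_t}\le\frac r{1-t\frac{1-r}{1-\theta}-ct^2}
 \le\frac\theta{1-t-ct^2}
\]
with a uniform constant $c$; the middle term increases with $r$ when $t$ is
small. For $t<0$ the last bound follows from the left inequality in
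\eqref{eq:sandwich}. Now apply Proposition~\ref{prop:minsky} to $M_t$.

\emph{Area.}
Take an integrable holomorphic quadratic differential on the interior of a
finite cover of $B$, and let $\rho$ be the sum of its moduli over the sheets.
Recall that $H_0=e^h|q_*|$, where $h$ is harmonic on a neighborhood of $M$. So
$\rho/H_0$ is locally a sum of moduli of holomorphic functions, and is
subharmonic. Let $\nu_s$ be the balayage of $H_0$ in $M_s$. For $M_s$ compactly
contained in $B\setminus\partial B$,
\[
 \int_{M_s}\rho\le\int_{\partial M_s}\frac\rho{H_0}\,d\nu_s
 \le\bigl(1+\theta+o(1)\bigr)\frac d{ds}\int_{M_s}\rho .
\]
The second inequality holds because at $s=0$ the density of $\nu_s/H_0$ is
$1+\theta$ times the normal speed of $\partial M_s$, and both vary continuously
with $s$ in the uniform norm, by the boundary Schauder estimates. The error term
does not depend on $\rho$. Integrating in $s$ gives the bound on $\AF$.
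\end{proof}

We now integrate these estimates, choosing a new extremal differential at each
stage.

\begin{proposition}\label{prop:flow}
Suppose that $\theta(M)\le\theta<1$, and let $\eps>0$.
\begin{enumerate}
\item For $\theta<x<1$ there is $M^+\in\Teich(M)$ with
\begin{gather*}
 \LSF[M\to M^+]\le x+\eps,\qquad
 \AF[M\to M^+]\le\frac{x+\theta}{1+\theta}+\eps,\\
 \SF[M^+\to M]\le\frac{1-\theta}{x-\theta}+\eps .
\end{gather*}
\item For $x>1$ there is $M^-\in\Teich(M)$ with
\begin{gather*}
 \LSF[M^-\to M]\le\frac1x+\eps,\qquad
 \AF[M^-\to M]\le\frac{1+\theta}{x+\theta}+\eps,\\
 \SF[M\to M^-]\le\frac{x-\theta}{1-\theta}+\eps .
\end{gather*}
\end{enumerate}
\end{proposition}

\begin{proof}
We may treat each component separately, so let $M$ be bordered. For (1), put
$T=-\log x$. Fix $\eta>0$ so small that $\vartheta(s)=\theta e^{(1+\eta)s}$ is
less than $1$ on $[0,T]$. Call $(t,N)\in[0,T]\times\Teich(M)$ \emph{admissible}
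if
\begin{align*}
 \theta(N)&\le\vartheta(t),&
 \log\SF[N\to M]&\le\int_0^t\frac{1+\eta}{1-\vartheta(s)}\,ds,\\
 \log\LSF[M\to N]&\le-(1-\eta)t,&
 \log\AF[M\to N]&\le-\int_0^t\frac{1-\eta}{1+\vartheta(s)}\,ds .
\end{align*}
The pair $(0,M)$ is admissible. Write $(t,N)<(t',N')$ if $t<t'$ and
$\SF[N\to N']\le1$. If $(t,N)$ is admissible and $t<T$, apply
Lemma~\ref{lem:step} to $N$. By submultiplicativity, $(t+\delta,N_\delta)$ is a
larger admissible pair for small $\delta>0$, since $\eta$ absorbs the error
terms. So a maximal admissible pair has $t=T$.

To apply Zorn's lemma, we show that every chain has an upper bound. By
Theorem~\ref{thm:kpt}, for admissible $(t,N)$ there are $K$-quasiconformal
embeddings $M\to N$ and $N\to M$, with $K$ fixed. They lift to embeddings of the
annular covers. Hence the lengths of all closed geodesics in the complete
hyperbolic metrics of $M^\circ$ and $N^\circ$ agree up to the factor $K$, and
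$N$ lies in a compact subset of $\Teich(M)$. A chain with no largest element
therefore has a cofinal sequence $(t_n,N_n)$ that converges to some $(t,N)$. The
conditions on $\theta$, $\SF$ and $\LSF$ pass to the limit by continuity. For
the same reason $\SF[N_n\to N]\le1$, so $N_n$ embeds conformally in $N$. Thus
$\AF[M\to N]\le\AF[M\to N_n]$ for every $n$, and the condition on $\AF$ passes
to the limit as well. So $(t,N)$ is an upper bound.

We obtain an admissible pair $(T,M^+)$. Since
\[
 \int_0^T\frac{ds}{1\pm\theta e^s}=\log\frac{1\pm\theta}{x\pm\theta},
\]
it satisfies (1) if $\eta$ is small enough.

For (2), put $T=\log x$ and $\vartheta(s)=\theta e^{-(1-\eta)s}$, reverse all the
arrows, and use $N_{-\delta}$ in place of $N_\delta$. The argument is otherwise
unchanged, and the integrals are now
\[
 \int_0^T\frac{ds}{1\pm\theta e^{-s}}=\log\frac{x\pm\theta}{1\pm\theta}.
 \qedhere
\]
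\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\lambda=\SF[f]\in(0,1)$. By Theorem~\ref{thm:kpt}, $R$ has a conformal
embedding that omits an open set in each component of $S$. So every component of
$R$ has boundary, and $\theta(R)<1$.

Take $\theta=\theta(R)$ and $\theta+(1-\theta)\lambda<x<1$. Then
$\lambda(1-\theta)/(x-\theta)<1$. For small $\eps$, the surface $R^+$ of
Proposition~\ref{prop:flow} therefore has $\SF[R^+\to R\to S]\le1$, and so it
embeds conformally in $S$ in this class. Composing with $R\to R^+$ and letting
$\eps\to0$ gives
\[
 1-\LSF[f]\ge1-x,\qquad1-\AF[f]\ge\frac{1-x}{1+\theta}.
\]
Letting $1-x$ tend to $(1-\theta)(1-\lambda)$ proves \eqref{eq:domain}.

For \eqref{eq:target} we may assume that $\theta=\theta(S)<1$. Take
$1<x<\theta+(1-\theta)/\lambda$. For small $\eps$ we have
$\SF[R\to S\to S^-]\le1$, so $R$ embeds conformally in $S^-$. Composing with
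$S^-\to S$ and letting $\eps\to0$ gives
\[
 \LSF[f]^{-1}-1\ge x-1,\qquad\AF[f]^{-1}-1\ge\frac{x-1}{1+\theta}.
\]
Now let $x-1$ tend to $(1-\theta)(\lambda^{-1}-1)$.
\end{proof}

\section{Incompressible embeddings}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{(1)} Let $R'$ be a connected finite cover of a component $R_0$ of $R$.
Finitely generated subgroups of the fundamental group of a compact surface are
intersections of subgroups of finite index \cite{Sco}. So some finite-index
subgroup of the fundamental group of the relevant component of $S$ meets
$\pi_1(R_0)$ exactly in $\pi_1(R')$. Thus $R'$ is a component of $\wt R$ for some
finite cover $\wt f$.

The embedding $R'^\circ\to\wt S^\circ$ is injective on $\pi_1$, so it preserves
intersection numbers, by the bigon criterion. For $C,C'$ on $R'$ we get
\[
 2\,i(C,C')\le\theta(S)\bigl(\EL_{\wt S}[\wt fC]+\EL_{\wt S}[\wt fC']\bigr)
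 \le\theta(S)\,\LSF[f]\bigl(\EL_{R'}[C]+\EL_{R'}[C']\bigr).
\]
Connected covers suffice in Proposition~\ref{prop:minsky}, so
\begin{equation}\label{eq:ratio}
 \theta(R)\le\theta(S)\,\LSF[f]\le\LSF[f].
\end{equation}

Now suppose that there are no punctures, and let $g$ be a conformal embedding
homotopic to $f$. Take $R_0$ with $\kappa(R_0)=\kappa(R)$, and take $R'$ and
$\omega$ from Lemma~\ref{lem:form}. Use $\wt g$ to view $R'$ inside $\wt S$, and
extend $\omega$ by zero. Write $\omega=h+e$, where $h$ is a harmonic $L^2$ form
and $e$ is an $L^2$ limit of differentials of compactly supported functions. The
form $a=h^{1,0}$ is holomorphic, and
\begin{gather*}
 \|a\|^2\ge i\int h\wedge\bar h=i\int\omega\wedge\bar\omega
 \ge\bigl(1-\kappa(R)-\eps\bigr)\|\omega^{1,0}\|^2,\\
 \|a\|^2=\langle\omega^{1,0},a\rangle\le\|\omega^{1,0}\|\,\|a\|_{L^2(R')} .
\end{gather*}
We may assume that $\kappa(R)+\eps<1$, so that $a\neq0$. The quadratic
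differential $a^2$ then has at least the fraction $1-\kappa(R)-\eps$ of its area
in $R'$. Hence $\AF[f]\ge1-\kappa(R)$.

\textbf{(2)} Let $x\downarrow\theta=\theta(R)$ and $\eps\to0$ in
Proposition~\ref{prop:flow}(1), and note that $2\theta/(1+\theta)=1-\kappa(R)$.

\textbf{(3)} Let $R$ be a pair of pants. Form $S_n$ by attaching an annulus of
modulus $n$ to each boundary component. Every multi-curve is a sum
$C=\sum a_jC_j$ of the three boundary curves. We have
$\EL_{S_n}[C]\le\sum a_j^2/n$, while any fixed conformal metric shows that
$\EL_R[C]\ge c\sum a_j^2$ with $c>0$. So $\SF[R\to S_n]\to0$. By (1) and
\eqref{eq:domain},
\begin{equation}\label{eq:pants}
 \LSF[R\to S_n]\to\theta(R),\qquad\AF[R\to S_n]\to1-\kappa(R).
\end{equation}
Thus both constants in \eqref{eq:domain} are optimal.

A strictly positive differential on $R$ has two interior zeros, counted with
multiplicity, so $\theta(R)>0$. Apply \eqref{eq:ratio} to the embeddings in
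Proposition~\ref{prop:flow}, with $\eps\to0$. It gives $\theta(R^+)\to1$ as
$x\downarrow\theta(R)$, and $\theta(R^-)\to0$ as $x\to\infty$. Since $\theta$ is
continuous on the connected space $\Teich(R)$, it takes every value in $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
We have $\SF[f]\le y$, and $\theta(R)\le y$ by Theorem~\ref{thm:lower}. So
\eqref{eq:domain} gives
\[
 \AF[f]\le1-\frac{1-y}{1+y}(1-y)=\frac{y(3-y)}{1+y}\le3y .
\]
In \eqref{eq:pants} the ratio $\AF/\LSF$ tends to $2/(1+\theta(R))$, which can
be arbitrarily close to~$2$.
\end{proof}

\section{Embeddings with no loose cover}\label{sec:loose}

\begin{proof}[Proof of Theorem~\ref{thm:loose}]
Let $R$ be the complement of the disk of radius $r$ about $p$. Fix a point
$y\ne p$, and write $S=\DD/\Gamma$ with $0$ lying over $y$. We show that, for
small $r$, every conformal embedding $g$ homotopic to a finite cover of the
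inclusion has each preimage of $y$ in its image. We may assume that the cover is
$\DD/\Gamma'$ and that $0$ lies over the given preimage. Below, $c$ denotes
constants that depend only on $S$, $p$ and $y$.

Let $\Omega\subset\DD$ be the preimage of $R^\circ$. Lifting the homotopy gives a
holomorphic map $\hat g\colon\Omega\to\DD$ that commutes with $\Gamma'$. It is
injective, because $g$ is injective and $\Gamma'$ acts freely. It moves points a
bounded hyperbolic distance, so $\hat g(z)-z\to0$ as $|z|\to1$.

Let $p_j$ be the lifts of $p$, and let $A_j$ be the annulus between hyperbolic
radii $2r$ and $3r$ about $p_j$. Disks of some fixed hyperbolic radius about the
$p_j$ are disjoint, so the $A_j$ have total Euclidean area at most $cr^2$. Let
$b_j$ be the mean of $\hat g$ on $A_j$. Choose smooth cut-off functions $\psi_j$
that rise from $0$ to $1$ across $A_j$, with
$|\nabla\psi_j|\le c/\operatorname{diam}A_j$ in the Euclidean metric. Define a
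smooth function $F$ on $\DD$ to be $b_j$ in the hole of $A_j$, to be
$b_j+\psi_j(\hat g-b_j)$ on $A_j$, and to be $\hat g$ elsewhere. The annuli have
uniformly bounded shape, so the Poincar\'e inequality and the injectivity of
$\hat g$ give
\[
 \int_\DD|F_{\bar z}|^2\le c\sum_j\int_{A_j}|\hat g'|^2\le c\pi .
\]
As $F_{\bar z}$ is supported in the annuli, Cauchy--Schwarz gives
$\int_\DD|F_{\bar z}|\le cr$.

We still have $F(z)-z\to0$ as $|z|\to1$. By the Cauchy--Pompeiu formula,
\[
 F(z)-z=\frac1\pi\int_\DD\frac{F_{\bar w}(w)}{z-w}\,dA(w).
\]
Fix a closed disk $D\subset\DD$ about $0$ that contains no $p_j$. For small $r$
it lies at a definite distance from the annuli, and so $|\hat g(z)-z|\le cr$ on
$D$. Once $cr$ is less than the radius of $D$, Rouch\'e's theorem shows that
$0\in\hat g(D)$.
\end{proof}

\section{Future challenges}\label{sec:future}

By \eqref{eq:pants}, the area factor differs from the lifted stretch factor in
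general. So the exact form of \cite[Problem~7.1]{KPT} remains open. Two more
limited questions are also left open by our proofs.

\begin{problem}
Is there a universal function $\Phi\colon(0,1)\to(0,1)$ with
$\AF[f]\le\Phi(\LSF[f])$ for compressible embeddings as well?
\end{problem}

The difficulty is that the character $\chi$ in \eqref{eq:factor} may be
non-trivial on a curve that bounds a disk in $S$. In that case no cover of $S$
trivializes it.

\begin{problem}
For a closed target $S$, the bounds \eqref{eq:target} give no gap. What is the
best lower bound for $1-\LSF[f]$ in terms of $1-\SF[f]$ and $S$ alone?
\end{problem}

\end{document}
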